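\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sj}{\mathsf j}
\newcommand{\sa}{\mathsf a}
\newcommand{\cl}{\mathbf{cl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Global solutions of Lie-Poisson gauge theories\\ and the deformation of $\kappa$-Minkowski electromagnetic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
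We study the nonlinear Maxwell equations of four-dimensional Lie-Poisson gauge theory. We prove that, for a small deformation parameter, every Maxwell wave with smooth compactly supported data has an exact deformation on the whole of space-time, with a correction that is small uniformly in time. This holds for the Lagrangian equations of every Lie algebra and, in the $\kappa$-Minkowski case, for the entire one-parameter family of Kupriyanov, Kurkov and Vitale. In the remaining cases the deformation exists outside any prescribed neighbourhood of spatial infinity. The proof rests on the fact that every linear bivector extends smoothly to the Einstein cylinder. The non-Lagrangian $\kappa$-Minkowski waves necessarily carry an electric charge proportional to their energy.
\end{abstract}

\section{Introduction}

When space-time is noncommutative \cite{DFR}, its coordinates acquire a Poisson bracket in the semiclassical regime, and the $U(1)$ gauge transformations cease to commute. Poisson gauge theory \cite{K21,KKV22} deforms electrodynamics so that $[\delta_f,\delta_g]=\delta_{\{f,g\}}$ and the Maxwell theory is recovered when the bracket is switched off. A correct limit of the equations, however, does not guarantee a correct limit of their solutions. This paper asks which Maxwell fields are limits of exact solutions of the deformed theory.

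We work on $\R^4$ with $\eta=\mathrm{diag}(+1,-1,-1,-1)$ and the Lie-Poisson bracket
\be
\{x^a,x^b\}=\Theta^{ab}(x)=f^{ab}_c\,x^c,\qquad f^{ab}_c=\lambda\hat f^{ab}_c .
\ee
Here $\hat f$ are the structure constants of an arbitrary real four-dimensional Lie algebra, in an arbitrary basis. The field strength and the covariant derivative are
\be\label{FD}
\cF_{ab}=\rho_a^c\rho_b^d\big(\gamma_c^l\partial_lA_d-\gamma_d^l\partial_lA_c+\{A_c,A_d\}\big),\qquad
\cD_a\psi=\rho_a^m\big(\gamma_m^l\partial_l\psi+\{A_m,\psi\}\big),
\ee
with the matrices $\gamma(A)$, $\rho(A)$ recalled in Sec.~\ref{sec2}. Kupriyanov, Kurkov and Vitale \cite{KKV} established the identity
\be\label{comm}
[\cD_a,\cD_b]=\{\cF_{ab},\cdot\,\}+\cF_{ad}f^{de}_b\,\cD_e-\cF_{bd}f^{de}_a\,\cD_e
\ee
and proposed the field equations
\be\label{eom}
\cE^a_G:=\cE_C^a-4\alpha\,T^a=0,\qquad\alpha\in\R,
\ee
where, with $\cF^2=\cF_{ab}\cF^{ab}$ and $v^a=f^{ba}_b$,
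\be
\cE^a_C=\cD_c\cF^{ca}+\tfrac12\cF_{de}f^{de}_b\cF^{ab}-\cF_{de}f^{ae}_b\cF^{db},\qquad
T^a=\cF^{ca}\cF_{cb}v^b-\tfrac14\cF^2v^a .
\ee
The vector $v$ vanishes exactly for unimodular algebras, and then $\alpha$ drops out.

It was observed in \cite{KKV} that the simpler equations $\cD_c\cF^{ca}=0$ impose an extra constraint on the limiting Maxwell field, and that a Noether identity removes this constraint for the covariant equations. Whether the deformed solutions then exist was not settled. They were found for circularly polarised plane waves in the $\kappa$-Minkowski case, at the single value $\alpha=-1/12$.

Kurkov later extended these solutions to plane wave packets of arbitrary profile and polarisation, still at $\alpha=-1/12$ \cite{Klight}. He also showed that \eqref{eom} with $\alpha=-1/4$ is Lagrangian for every Lie algebra \cite{Kact}. Further work includes a Hamiltonian analysis \cite{BK}, special $\kappa$-Minkowski fields \cite{AN} and exact solutions in three dimensions \cite{SS}. A different Lie-Poisson model, coming from symplectic groupoids \cite{KSS}, is mapped to the linear Maxwell theory in \cite{Ksym}. The same change of variables leaves Eqs.~\eqref{eom} nonlinear. To our knowledge, no existence theorem for \eqref{eom} without a symmetry assumption has been available.

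We prove such a theorem, globally in time. For small $\lambda$, \emph{every} Maxwell wave with smooth compactly supported data has an exact deformation on all of $\R^4$ in two cases:
\begin{itemize}
\item for every Lie algebra at $\alpha=-1/4$, and so for every unimodular algebra at every $\alpha$;
\item for the $\kappa$-Minkowski algebra at every $\alpha$.
\end{itemize}
For all other pairs $(\hat f,\alpha)$ the deformation exists outside an arbitrarily small neighbourhood of spatial infinity. In particular, every smooth Maxwell field can be deformed on every compact set.

The difficulty is that a radiation field decays like $1/r$ while $\Theta$ grows like $r$. The quadratic quasilinear terms therefore have coefficients that do not decay along the light cone, and the stability theorem for Born-Infeld electrodynamics \cite{Speck} does not cover them. We use instead the conformal method of Penrose \cite{Pen}, Choquet-Bruhat and Christodoulou \cite{CBC,Chr}. It applies because the equations are Weyl invariant in gauge-invariant coordinates, and because $\Theta$, despite its growth, is smooth at conformal infinity.

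Sec.~\ref{sec2} rewrites \eqref{eom} in terms of a closed two-form and recovers the gauge potential from that form. Sec.~\ref{sec3} contains the existence theorem for general Lie algebras. Sec.~\ref{sec4} treats the $\kappa$-Minkowski case, and Sec.~\ref{sec5} collects the results. The longer computations and estimates are in three appendices.

\section{Towards Abelian variables}\label{sec2}

Let $[\mathrm t^a,\mathrm t^b]=f^{ab}_c\mathrm t^c$. The universal model of \cite{KKV22,KKV} has
\be
\gamma=\frac{\mathrm{ad}_A}{1-\exp(-\mathrm{ad}_A)},\qquad \rho=\frac{\exp(\mathrm{ad}_A)-1}{\mathrm{ad}_A},\qquad A=A_a\mathrm t^a .
\ee
Put $g=\exp A$, $\theta_b=\rho^m_b\,\dd A_m$ and $\Lambda^l_a=\rho_a^m\gamma_m^l$. Then $\theta_b\mathrm t^b=\dd g\,g^{-1}$ and $\mathrm{Ad}_g\mathrm t^l=\Lambda^l_a\mathrm t^a$, so that
\be\label{MC}
\dd\theta_b=\tfrac12f^{de}_b\theta_d\wedge\theta_e,\qquad
\dd\Lambda^l_c=f^{da}_c\theta_d\Lambda^l_a,\qquad
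f^{kl}_c\Lambda^c_d=\Lambda^k_a\Lambda^l_bf^{ab}_d .
\ee
The other models of \cite{KKV} use other charts on the group. This leaves $\theta$, $\Lambda$, $\cF$ and $\cD$ unchanged, so we work with the universal one.

\subsection{Gauge-invariant coordinates}

Following \cite{KSS,DKV,Ksym}, define $y(x)$ and a closed two-form $\sF$ by
\be
x^l=\Lambda^l_a\big(A(x)\big)\,y^a,\qquad \sF=-\dd(y^b\theta_b).
\ee
We call $A$ \emph{regular} if $x\mapsto y$ is a diffeomorphism of $\R^4$. Regarded as functions of $y$, both $\sF$ and $\cF$ are gauge invariant, and $\sF$ is the form $F^t$ of those references. From now on $\partial_\mu=\partial/\partial y^\mu$ and $\Theta=\Theta(y)$. Greek and Latin indices have the same range.

The following dictionary is essentially known \cite{JSW,DKV}. We include a proof to fix the signs.

\begin{proposition}\label{dict}
For regular $A$ one has $\det(1+\sF\Theta)>0$. With $e=(1+\sF\Theta)^{-1}$,
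\be\label{dicteq}
\cD_a=e_a{}^\mu\partial_\mu,\qquad \cF=e\,\sF,\qquad \{y^\mu,y^\nu\}=\Pi^{\mu\nu}:=(\Theta e)^{\mu\nu}.
\ee
\end{proposition}
\emph{Proof.} Let $M_{cb}=\theta_b(\partial_c)$, $N=1+M\Theta$ and $\bar N=1-M^T\Theta$. The first relation in \eqref{MC} gives
\be\label{fact}
\sF=M-M^T-M\Theta M^T=M-NM^T,\qquad 1+\sF\Theta=N\bar N .
\ee
The second gives $\dd x^l=\Lambda^l_a(\dd y^a+\theta_d\Theta^{da})$. Equivalently, $\partial_c=N_c{}^au_a$ with $u_a=\Lambda_a^l\,\partial/\partial x^l$. Hence $N$ is invertible, and $\det\bar N=\det N$ proves the first claim.

By the third relation, $\{\psi,\psi'\}=\Theta^{cd}(y)\,u_c\psi\,u_d\psi'$. Let $K=N^{-1}M$, so that $K_{cb}=\theta_b(u_c)$. Then $K^T=\bar N^{-1}M^T$ and $1+K^T\Theta=\bar N^{-1}$, and Eq.~\eqref{FD} becomes
\[
\cD=(1+K^T\Theta)u=\bar N^{-1}N^{-1}\partial,\qquad
\cF=K-K^T+K^T\Theta K=\bar N^{-1}N^{-1}(M-NM^T).
\]
Finally, $\{y,y\}=(N^T)^{-1}\Theta N^{-1}=\Theta\bar N^{-1}N^{-1}$. Q.E.D.

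\subsection{Equations of motion in divergence form}

For any two-form $\sF$ with $\det(1+\sF\Theta)>0$, define $e$, $\cF$ and $\Pi$ as above, and set
\be\label{Lag}
W=\sqrt{\det(1+\sF\Theta)},\qquad \sL=-\tfrac14W\cF^2,\qquad \delta\sL=-\tfrac12\sG^{\mu\nu}\delta\sF_{\mu\nu}.
\ee
For constant $\Theta$, $\sL$ is the exact Seiberg-Witten Lagrangian of \cite{BY}. In our case it is the Lagrangian of \cite{Kact} in the coordinates $y$. Since $\delta\cF=e\,\delta\sF\,e^T$ and $\delta W=\frac12W\,\mathrm{tr}(\delta\sF\,\Pi)$,
\be\label{Gexp}
\sG^{\mu\nu}=W\big(\cF^{ab}e_a{}^\mu e_b{}^\nu-\tfrac14\cF^2\,\Pi^{\mu\nu}\big).
\ee
We also introduce
\be\label{Rdef}
\sigma=1+4\alpha,\qquad w_\mu=\sF_{\mu\nu}v^\nu,\qquad
\sj^\nu=\sG^{\mu\nu}w_\mu+\sL v^\nu,\qquad
\sR^\nu=\partial_\mu\sG^{\mu\nu}-\sigma\,\sj^\nu .
\ee

\begin{proposition}\label{divform}
For every Lie algebra and every $\alpha$:
\begin{itemize}
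\item[i)] if $A$ is regular, then $\sR^\nu=W\,\cE_G^a\,e_a{}^\nu$;
\item[ii)] if $\dd\sF=0$, then $\partial_\nu\sR^\nu=\sigma\,w_\nu\sR^\nu$.
\end{itemize}
\end{proposition}
The proof is in App.~\ref{appA}. Thus \eqref{eom} is a nonlinear electrodynamics,
\be\label{NED}
\dd\sF=0,\qquad\partial_\mu\sG^{\mu\nu}=\sigma\,\sj^\nu,
\ee
whose source is proportional to its own energy-momentum current along $v$.

\subsection{Recovering the gauge potential}

To return from \eqref{NED} to \eqref{eom} we need a potential $A$ on all of space-time. We use Moser's method, which was applied to the Seiberg-Witten map in \cite{JSW} and to bisections of symplectic groupoids in \cite{AM}. The symbol $|\cdot|$ denotes the Euclidean norm of Cartesian components.

\begin{proposition}\label{recon}
There is $\epsilon_1=\epsilon_1(\hat f)>0$ with the following property. Let $\sa$ be a smooth one-form on $\R^4$, let $\sF=\dd\sa$, and suppose that
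\be\label{small}
|\lambda|\,\sup\big(|\sa|+|y|\,|\sF|\big)\le\epsilon_1 .
\ee
Put $\beta_s=(1+s\,\sF\Theta)^{-1}\sa$. Then the system
\be\label{ode}
\frac{\dd y}{\dd s}=\Theta(y)\beta_s(y),\qquad
\frac{\dd A}{\dd s}=\rho^{-1}(A)\beta_s(y),\qquad y|_{s=0}=x,\quad A|_{s=0}=0,
\ee
is solvable on $0\le s\le1$. Its value $A(x)$ at $s=1$ is a smooth, bounded, regular potential whose invariant two-form is $\sF$.
\end{proposition}
The proof is in App.~\ref{appB}.

\section{Global dynamics}\label{sec3}

\subsection{Lie-Poisson structures at conformal infinity}

Write $y=(t,\vec y)$ and $r=|\vec y|$. The Einstein cylinder is $\R\times S^3$ with the metric $\bar\eta=\dd\tau^2-h$, where $h$ is the unit round metric with polar angle $\chi$. The formulae
\be
\tau\pm\chi=2\arctan(t\pm r),\qquad\bar\eta=\Omega^2\eta,\qquad\Omega=\cos\tau+\cos\chi
\ee
identify Minkowski space with the region $\mathcal M=\{|\tau|<\vartheta\}$, where $\vartheta:=\pi-\chi$. It lies inside the compact set $\mathcal I=[-\pi,\pi]\times S^3$. Spatial infinity is the point $\tau=\vartheta=0$. Since $\chi=\arctan(r+t)+\arctan(r-t)$, for $0<\delta<\pi/2$ we have
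\be\label{nbhd}
\mathcal M\cap\{\vartheta<\delta\}\subset\{r>|t|+\cot\delta\}.
\ee

\begin{proposition}\label{ext}
Every constant vector field and every linear bivector field on Minkowski space extends smoothly to the Einstein cylinder.
\end{proposition}
\emph{Proof.} We have $y^a=Y^a/\Omega$, where $Y=(\sin\tau,\ \sin\chi\,\vec y/r)$ is smooth on the cylinder. Let $\bar\nabla$ be the gradient of $\bar\eta$. The Poincar\'e generators
\[
P^a=\eta^{ab}\partial_b=\Omega\bar\nabla Y^a-Y^a\bar\nabla\Omega,\qquad
J^{ab}=y^aP^b-y^bP^a=Y^a\bar\nabla Y^b-Y^b\bar\nabla Y^a
\]
are therefore smooth. Write $\Theta=\frac12f_{abc}\,y^cP^a\wedge P^b$ with $f_{abc}=-f_{bac}$, and put
\[
k_{abc}=\tfrac12(f_{abc}-f_{acb}-f_{bca}).
\]
Then $k_{abc}=-k_{acb}$ and $k_{abc}-k_{bac}=f_{abc}$. Consequently $\Theta=\frac12k_{abc}\,P^a\wedge J^{cb}$, which is smooth. Q.E.D.
\medskip

The quantities $e$, $W$ and $\cF$ are built tensorially from $\sF$ and $\Theta$, without a metric. The metric enters the density $\sL$ only through $\sqrt{|\det\eta|}\,\eta^{ac}\eta^{bd}$, which is Weyl invariant in four dimensions. Hence $\sL$ and the tensor densities $\sG$, $\sj$, $\sR$ are unchanged when $\eta$ is replaced by $\bar\eta$. By Proposition~\ref{ext}, for small $\lambda\sF$, \emph{Eqs.~\eqref{NED} extend to $\mathcal I$ with smooth coefficients.}

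Bounds on the cylinder give decay in Minkowski space. Let $\langle z\rangle=\sqrt{1+z^2}$ and $p_\pm=\langle|t|\pm r\rangle$. Then
\[
\partial_t\pm\partial_r=2\langle t\pm r\rangle^{-2}(\partial_\tau\pm\partial_\chi),
\]
and angular unit vectors are rescaled by $\Omega=2/(p_+p_-)$. The null components of a two-form $\Phi$ that is continuous on $\mathcal I$ are thus of orders $p_+^{-1}p_-^{-3}$, $p_+^{-2}p_-^{-2}$ and $p_+^{-3}p_-^{-1}$. These are the usual peeling rates. In particular,
\be\label{peel}
|\Phi(y)|\le C\,\|\Phi\|_{C^0(\mathcal I)}\;p_+^{-1}p_-^{-3}.
\ee

\subsection{The Cauchy problem}

On the cylinder let $E_i=\sF_{0i}$ and $B^i=-\frac12\varepsilon^{ijk}\sF_{jk}$, where $\varepsilon$ is the volume tensor of $h$. Write $\sL=\sqrt h\,\ell$ and $\sj=\sqrt h\,(\varrho,\vec\jmath\,)$, and define
\be
\vec D=\frac{\partial\ell}{\partial\vec E},\qquad\vec H=-\frac{\partial\ell}{\partial\vec B},\qquad U=\vec D\cdot\vec E-\ell .
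\ee
Eqs.~\eqref{NED} split into evolution equations and constraints:
\begin{gather}
\partial_\tau\vec D=\curl\vec H-\sigma\vec\jmath,\qquad\partial_\tau\vec B=-\curl\vec E,\label{evol}\\
\dv\vec B=0,\qquad\dv\vec D=\sigma\varrho .\label{gauss}
\end{gather}
Since $\ell=\frac12(E^2-B^2)+O(\lambda|\sF|^3)$, we may use $u=(\vec D,\vec B)$ as the unknown when $\lambda\sF$ is small. We write $\|\cdot\|_k$ for the norm of the Sobolev space $H^k(S^3)$.

\begin{proposition}\label{cauchy}
There is $\epsilon_2=\epsilon_2(\hat f,\alpha)>0$ such that, for smooth data with $|\lambda|\,\|u^{\rm in}\|_3\le\epsilon_2$, Eqs.~\eqref{evol} have a unique smooth solution on $\mathcal I$. Moreover:
\begin{itemize}
\item[i)] $\|u(\tau)\|_k\le C_k\|u^{\rm in}\|_k$ for all $k\ge3$.
\item[ii)] If $u^{\rm in}=u^{\rm in}_\cl+O(\lambda)$ in every $H^k$, then $\sF=F_\cl+O(\lambda)$ in every $C^k(\mathcal I)$. Here $F_\cl$ solves the linear system with the data $u_\cl^{\rm in}$.
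\item[iii)] If $\dv\vec B=0$ initially, then $\dd\sF=0$. If in addition the Gauss law holds initially at $n\in S^3$, then $\sR=0$ at all points $(\tau,n)\in\mathcal M$.
\item[iv)] Two such solutions whose data agree for $\vartheta<\delta$ agree for $\vartheta+2|\tau|<\delta$.
\end{itemize}
\end{proposition}
The proof is in App.~\ref{appC}. When $\sigma v=0$ the constraints are linear, and every small smooth divergence-free pair on $S^3$ generates a solution of \eqref{NED} on all of Minkowski space.

\subsection{Deformation of Maxwell fields}

A \emph{localised wave} is a smooth bounded Maxwell potential $A_\cl$ on $\R^4$ whose field strength $F_\cl$ has compactly supported Cauchy data. Boundedness is only a choice of gauge: by \eqref{peel}, the radial gauge has this property.

A \emph{deformation of $A_\cl$ on $\mathcal U\subset\R^4$} is a family of smooth, bounded, regular potentials $A$ on $\R^4$, defined for all sufficiently small $|\lambda|$, such that
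\begin{itemize}
\item $\cE_G^a(x)=0$ whenever $y(x)\in\mathcal U$;
\item $A=A_\cl+O(\lambda)$ in $C^k$ on every compact set, for every $k$.
\end{itemize}
The deformation is \emph{global} if $\mathcal U=\R^4$. Our main general result is the following.

\begin{proposition}\label{main}
Fix any four-dimensional Lie algebra and any $\alpha$.
\begin{itemize}
\item[i)] If $(1+4\alpha)v=0$, every localised wave has a global deformation. It satisfies, on all of $\R^4$,
\be\label{est}
\big|\cF(x(y))-F_\cl(y)\big|\le\frac{C|\lambda|}{\langle|t|+r\rangle\,\langle|t|-r\rangle^3}.
\ee
\item[ii)] In all cases, and for every $R>0$, every localised wave has a deformation on $\{r\le|t|+R\}$ which satisfies \eqref{est}.
\item[iii)] In all cases, every smooth Maxwell potential on $\R^4$ is, on any given compact set, the limit with all derivatives of exact solutions of \eqref{eom}.
\end{itemize}
\end{proposition}
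\emph{Proof.} The data $(\vec D_\cl,\vec B_\cl)$ of a localised wave, transported as vector densities, are smooth and divergence-free on $S^3$. In case i) we take them as $u^{\rm in}$.

In case ii) choose $\delta$ with $\cot\delta\ge R$, and a smooth function $\psi$ supported in $\vartheta<\delta$ with $\int_{S^3}\psi=1$. The operator
\[
\mathcal K\zeta=\nabla\Delta^{-1}\Big(\zeta-\psi\int_{S^3}\zeta\Big)
\]
is bounded from $H^k$ to $H^{k+1}$. Consider the equation
\be\label{fix}
\zeta=\sigma\varrho\big(\vec D_\cl+\mathcal K\zeta,\ \vec B_\cl\big)\big|_{\tau=0}.
\ee
Here $\varrho$ is $\lambda$ times a smooth function of the point, the fields and $\lambda$. Since $H^3$ is an algebra, the right-hand side is a contraction of the unit ball of $H^3$ for small $\lambda$. As $\mathcal K$ gains a derivative, induction shows that the fixed point obeys $\|\zeta\|_k\le C_k|\lambda|$ for every $k$. We take $u^{\rm in}=(\vec D_\cl+\mathcal K\zeta,\vec B_\cl)$. These data satisfy the Gauss law outside the support of $\psi$.

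In both cases Proposition~\ref{cauchy} gives a closed form $\sF=F_\cl+O(\lambda)$ on $\mathcal I$. It obeys $\sR=0$ on all of $\mathcal M$ in case i). In case ii) it does so for $r\le|t|+R$, by \eqref{nbhd}. By \eqref{peel}, $|y||\sF|\le C$ and $|y||\sF-F_\cl|\le C|\lambda|$. The one-form
\be\label{pot}
\sa_\nu(y)=A_{\cl\,\nu}(y)+\int_0^1s\,y^\mu(\sF-F_\cl)_{\mu\nu}(sy)\,\dd s
\ee
is therefore a potential for $\sF$, and satisfies \eqref{small} for small $\lambda$.

Proposition~\ref{recon} now gives a regular $A$, and Proposition~\ref{divform} shows that $\cE_G=0$ wherever $\sR=0$. On compact sets $\sa=A_\cl+O(\lambda)$ with all derivatives. Gronwall's inequality, applied to \eqref{ode} and its $x$-derivatives, gives $y=x+O(\lambda)$ and $A=A_\cl+O(\lambda)$ in the same sense. Finally, $\cF-\sF=-\cF\Theta\sF$ and $|\Theta\sF|\le C|\lambda|$, so \eqref{est} follows from \eqref{peel}.

For iii), write the initial electric and magnetic fields as curls, and cut off their vector potentials outside a large ball. By finite propagation speed, the resulting localised wave has the given field strength on a four-ball containing the compact set. A compactly supported gauge transformation makes the potentials agree there too. Apply ii) with $R$ large. Q.E.D.
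\medskip

\noindent\emph{Remark 1.} Parts i) and ii) use only the smoothness of $F_\cl$ on the cylinder, so they hold in that wider class. The forms $\sF$ and $\cF$ of the deformed wave are smooth on the cylinder as well. They therefore peel and have radiation fields at past and future null infinity, which differ from the classical ones by $O(\lambda)$.
\medskip

\noindent\emph{Remark 2.} Within this smoothness class, the restriction in ii) cannot be dropped. For a global solution that is smooth on $\mathcal I$, the Gauss law implies $\sigma\int_{S^3}\varrho=0$. Suppose that such solutions tend to $F_\cl$ uniformly on $\mathcal I$. Dividing by $\lambda$ and letting $\lambda\to0$ gives
\be
(1+4\alpha)\,\hat f^{ba}_b\,\mathcal P_a=0,
\ee
where $\mathcal P_a$ is the four-momentum of $F_\cl$. This is a linearisation instability in the sense of \cite{FM}. A wave violating this condition needs a Coulomb tail, which is singular at spatial infinity. We construct this tail next.

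\section{The $\kappa$-Minkowski case}\label{sec4}

Now $f^{ab}_c=\lambda(\delta^a_0\delta^b_c-\delta^b_0\delta^a_c)$. Hence $\Theta^{0i}=\lambda y^i$, $\Theta^{ij}=0$ and $v=(-3\lambda,0,0,0)$. The equations are invariant under $O(3)$, both in Minkowski space and on the cylinder.

\subsection{Energy as electric charge}

In this subsection and the next, $\vec E,\vec B,\vec D,\vec H$ and $U$ refer to the Cartesian coordinates $y$. Eq.~\eqref{Rdef} gives $\sj^0=3\lambda U$, so the Gauss law reads
\be\label{kgauss}
\dv\vec D=3\lambda(1+4\alpha)\,U .
\ee

\begin{proposition}\label{charge}
Let $\sF$ solve \eqref{NED}, with $|\lambda|\sup|y||\sF|$ sufficiently small and with finite energy $\mathcal H=\int U\,\dd^3y$ at $t=0$. The flux of $\vec D$ through the sphere at infinity is
\be\label{Q}
Q=3\lambda(1+4\alpha)\,\mathcal H .
\ee
If $\lambda\neq0$ and $\alpha\ne-1/4$, then $Q\neq0$ unless the data vanish. In particular, non-zero data cannot be compactly supported.
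\end{proposition}
\emph{Proof.} Integrate \eqref{kgauss}, and use $U=\frac12(E^2+B^2)\big(1+O(|\Theta||\sF|)\big)$. Q.E.D.

\subsection{Static exterior fields}

An $O(3)$-invariant two-form has only the component $\sF_{0r}$. For such a field put $p=\cF_{0r}$. Then $W=1-\lambda r\sF_{0r}=(1+\lambda rp)^{-1}$ and $\sL=\sF_{0r}^2/(2W)$, which gives
\be
\sF_{0r}=\frac{p}{1+\lambda rp},\qquad D_r=p+\tfrac12\lambda rp^2,\qquad U=\tfrac12p^2 .
\ee
Also $\sG^{jk}=0$ by symmetry, and then $\sj^k=0$ by \eqref{Rdef}. A time-independent field of this form thus solves \eqref{NED} exactly when it solves \eqref{kgauss}. With $s=1/r$ and $p=s^2q(s)$, that equation becomes
\be\label{qode}
(1+\lambda sq)\,\frac{\dd q}{\dd s}=-2\lambda(1+3\alpha)\,q^2 .
\ee
It is regular at $s=0$. For fixed $r_0>0$ and small $\lambda$, an initial value $q(1/r_0)=O(\lambda)$ therefore gives a solution $q=O(\lambda)$ on all of $[0,1/r_0]$. This is an exact static field on $r\ge r_0$, of size $O(\lambda r^{-2})$.

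\subsection{Global $\kappa$-Minkowski waves}

We choose data that are exactly static outside a ball, as in Corvino's gluing construction in general relativity \cite{Cor}.

\begin{proposition}\label{kappa}
In the $\kappa$-Minkowski case every localised wave has a global deformation, for every $\alpha\in\R$. Let the classical data be supported in $r<r_0$. Then \eqref{est} holds with an extra term $C|\lambda|r^{-2}$ in the region $r>|t|+r_0$. Near spatial infinity $\sF$ is a static solution of \eqref{qode}. Its charge is \eqref{Q}, where $\mathcal H=\mathcal H_\cl+O(\lambda)$.
\end{proposition}
\emph{Proof.} Define $\delta$ by $r_0=\cot(\delta/2)$. On the initial slice, $r>r_0$ corresponds to $\vartheta<\delta$.

\smallskip
\emph{Step 1: the data.} We use Bogovski\u\i's operator $\mathcal B$ for the ball $r<r_0$ \cite[Sec.~III.3]{Galdi}. It is a linear right inverse of the divergence. For every $k$, it maps functions in $H_0^k$ with zero integral boundedly to vector fields in $H_0^{k+1}$. We apply it to densities and extend the result by zero to $S^3$.

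Let $\mathcal V\subset H^3(S^3)$ be the closed subspace of functions that are $O(3)$-invariant for $\vartheta<\delta$. For $\zeta\in\mathcal V$ let $\bar\zeta$ be its $O(3)$-average. Then $\zeta-\bar\zeta$ is supported in $r\le r_0$ and has zero integral. Choose a smooth invariant $\psi$, supported in $\vartheta<\delta/8$, with integral one, and set
\[
\mathcal K\zeta=\nabla\Delta^{-1}\Big(\bar\zeta-\psi\int_{S^3}\zeta\Big)+\mathcal B(\zeta-\bar\zeta).
\]
This operator gains one derivative, and $\dv\mathcal K\zeta=\zeta-\psi\int\zeta$. The vector field $\mathcal K\zeta$ is invariant for $\vartheta<\delta$, where the classical data vanish. The right-hand side of \eqref{fix} thus preserves $\mathcal V$, and the contraction argument of Proposition~\ref{main} applies in $\mathcal V$.

We obtain smooth data $u^{\rm in}=u^{\rm in}_\cl+O(\lambda)$ with $\dv\vec B=0$. They are invariant for $\vartheta<\delta$ and obey the Gauss law for $\vartheta\ge\delta/8$. On the shell $\delta/8\le\vartheta\le\delta$ they therefore satisfy \eqref{qode}. So they coincide there with the data of a static solution $\sF^{\rm st}=O(\lambda r^{-2})$, defined for all $r\ge r_0$.

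\smallskip
\emph{Step 2: the evolution.} Let $\sF^{\rm cyl}$ be the solution given by Proposition~\ref{cauchy}. It is closed, and it obeys $\sR=0$ on $\mathcal M\cap\{\vartheta>\delta/8\}$. Compare it with its images under $O(3)$. By part iv) of that proposition, it is invariant in the cone $\vartheta+2|\tau|<\delta$. Since $|\tau|<\vartheta$ on $\mathcal M$, this cone contains the region
\[
\mathcal O=\mathcal M\cap\{\delta/8<\vartheta<\delta/4\}.
\]
For invariant fields on the cylinder, $\vec B=\vec H=0$. Eqs.~\eqref{evol} then reduce to the ordinary differential equation $\partial_\tau\vec D=-\sigma\vec\jmath$ along each line of fixed position in $S^3$.

By \eqref{nbhd}, $\sF^{\rm st}$ is defined on $\mathcal M\cap\{\vartheta<\delta/4\}$. On $\mathcal O$ it is $O(\lambda)$ in the cylinder norm as well, because $r^{-2}\dd t\wedge\dd r=\sin^{-2}\!\chi\,\dd\tau\wedge\dd\chi$. Both $\sF^{\rm cyl}$ and $\sF^{\rm st}$ thus solve the same ordinary differential equation in $\mathcal O$, with the same initial values. Hence they agree on $\mathcal O$.

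\smallskip
\emph{Step 3: gluing.} On $\mathcal M$ put $\sF=\sF^{\rm cyl}$ for $\vartheta>\delta/8$ and $\sF=\sF^{\rm st}$ for $\vartheta<\delta/4$. This is a smooth solution of \eqref{NED} on all of Minkowski space. In the first region \eqref{peel} applies to $\sF-F_\cl$. In the second, $r>|t|+r_0$, so that $F_\cl=0$ and $|\sF|\le C|\lambda|r^{-2}$. Therefore $|y||\sF-F_\cl|\le C|\lambda|$ everywhere.

The potential $A$ and its estimates now follow from \eqref{pot}, exactly as in Proposition~\ref{main}. The charge is given by Proposition~\ref{charge}, and $\mathcal H=\mathcal H_\cl+O(\lambda)$ follows from the bounds just obtained. Q.E.D.

\section{Summary}\label{sec5}

The deformed Maxwell equations of \cite{KKV} have exact solutions close to arbitrary localised Maxwell waves, with no symmetry assumption.
\begin{itemize}
\item For every four-dimensional Lie algebra, the Lagrangian equations have global smooth solutions for all small smooth data on $S^3$ that satisfy the constraints. Every localised wave has a global deformation obeying \eqref{est}. In gauge-invariant coordinates the correction stays of order $\lambda$ for all times, although $\Theta$ grows linearly.
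\item In the $\kappa$-Minkowski case every localised wave has a global deformation for every $\alpha$. It carries the charge $Q=3\lambda(1+4\alpha)\mathcal H$. At $\alpha=-1/12$ this is $2\lambda\mathcal H$. Among small fields, only the Lagrangian value $\alpha=-1/4$ admits non-zero compactly supported data.
\item For every algebra and every $\alpha$, each smooth Maxwell field can be deformed on each compact set. This includes arbitrary finite superpositions of plane waves. The covariant equations therefore impose no hidden local constraint on the commutative limit.
\end{itemize}
Two questions are left open. We have not treated large values of $\lambda\sF$. Also, for non-unimodular algebras other than the one of Sec.~\ref{sec4}, at $\alpha\neq-1/4$, our solutions omit a neighbourhood of spatial infinity. That neighbourhood may be chosen arbitrarily small, but the allowed range of $\lambda$ depends on it.

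\appendix

\section{Proof of Proposition \ref{divform}}\label{appA}

\subsection*{First statement}
We use $e=1-\cF\Theta$ and $\Pi=e^T\Theta=-\Pi^T$, and abbreviate $\phi_a=\frac12f_a^{bc}\cF_{bc}$. Contracting the Jacobi identity
\[
\Theta^{d\mu}f^{bc}_\mu+\Theta^{b\mu}f^{cd}_\mu+\Theta^{c\mu}f^{db}_\mu=0
\]
with $\cF_{cd}$ gives $\cF_{cd}\Theta^{d\mu}f_\mu^{bc}=-\Theta^{b\mu}\phi_\mu$. Hence
\be\label{A1}
f^{bc}_\mu e_c{}^\mu=-v^b+\Theta^{b\mu}\phi_\mu .
\ee
Differentiating the definitions of $e$ and $W$, we find
\[
\partial_\mu e_a{}^\nu=-e_a{}^\omega\,\partial_\mu\sF_{\omega\xi}\,\Pi^{\xi\nu}-\cF_{ab}f^{bc}_\mu e_c{}^\nu,\qquad
\partial_\mu\ln W=\tfrac12\partial_\mu\sF_{\omega\xi}\,\Pi^{\xi\omega}-\phi_\mu .
\]
In $W^{-1}\partial_\mu(We_a{}^\mu)$ the terms containing $\partial\sF$ add up to
\[
\tfrac12e_a{}^\omega\,\Pi^{\xi\mu}\big(\partial_\omega\sF_{\mu\xi}+\partial_\mu\sF_{\xi\omega}+\partial_\xi\sF_{\omega\mu}\big)=0 .
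\]
By \eqref{A1}, the remaining terms give
\be\label{A2}
W^{-1}\partial_\mu(We_a{}^\mu)=\cF_{ab}v^b-\cF_{ab}\Theta^{b\mu}\phi_\mu-e_a{}^\mu\phi_\mu=\cF_{ab}v^b-\phi_a .
\ee
Since $\Pi^{\mu\nu}=e_a{}^\mu\Theta^{a\nu}$, Eqs.~\eqref{A1} and \eqref{A2} imply
\be\label{A3}
W^{-1}\partial_\mu(W\Pi^{\mu\nu})=(\cF_{ab}v^b-\phi_a)\Theta^{a\nu}+e_a{}^\mu f^{a\nu}_\mu=v^ae_a{}^\nu .
\ee
Next, Eqs.~\eqref{comm} and \eqref{dicteq} give
\be\label{A4}
\cF^{ab}e_a{}^\mu\partial_\mu e_b{}^\nu=\tfrac12\cF^{ab}[\cD_a,\cD_b]y^\nu
=\tfrac14\Pi^{\mu\nu}\partial_\mu\cF^2+\cF^{cb}\cF_{cd}f_b^{da}e_a{}^\nu .
\ee
Take the divergence of \eqref{Gexp} and insert \eqref{A2}--\eqref{A4}. The terms with $\partial_\mu\cF^2$ cancel, and
\begin{align*}
W^{-1}\partial_\mu\sG^{\mu\nu}
&=\Big[\cD_c\cF^{ca}+\cF^{ca}(\cF_{cb}v^b-\phi_c)+\cF^{cb}\cF_{cd}f_b^{da}-\tfrac14\cF^2v^a\Big]e_a{}^\nu\\
&=(\cE_C^a+T^a)\,e_a{}^\nu .
\end{align*}
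Finally, $e_a{}^\mu w_\mu=\cF_{ab}v^b$ and $\Pi^{\mu\nu}w_\mu=v^ae_a{}^\nu-v^\nu$, so that $\sj^\nu=WT^ae_a{}^\nu$. Therefore $\sR^\nu=W(\cE^a_C-4\alpha T^a)e_a{}^\nu$.

\subsection*{Second statement}
We have $v^c=-\mathrm{tr\,ad}_{\mathrm t^c}$, and a commutator is traceless, so $f^{ab}_cv^c=0$. Thus $\Theta$ is constant along $v$, and
\[
v^\xi\partial_\xi\sL=-\tfrac12\sG^{\mu\nu}v^\xi\partial_\xi\sF_{\mu\nu}.
\]
Closedness of $\sF$ gives $\partial_\nu w_\mu-\partial_\mu w_\nu=v^\xi\partial_\xi\sF_{\mu\nu}$. Hence $\sG^{\mu\nu}\partial_\nu w_\mu+v^\xi\partial_\xi\sL=0$, and $\partial_\nu\sj^\nu=-w_\mu\partial_\nu\sG^{\nu\mu}$. By antisymmetry $w_\mu\sj^\mu=0$, so $\partial_\nu\sj^\nu=-w_\mu\sR^\mu$. The claim follows from $\partial_\nu\sR^\nu=-\sigma\,\partial_\nu\sj^\nu$. Q.E.D.

\section{Proof of Proposition \ref{recon}}\label{appB}

Choose $\epsilon_1$ so small that \eqref{small} implies $\|\sF\Theta\|\le\frac12$, and that $\|\rho^{-1}(A)\|\le2$ for $|\lambda A|\le5\epsilon_1$. Then $|\beta_s|\le2\sup|\sa|$. The vector field $X=\Theta\beta_s$ grows at most linearly, so its flow $\varphi_s$ consists of diffeomorphisms of $\R^4$. The second equation in \eqref{ode} has a solution with $|A|\le4\sup|\sa|$ on $[0,1]$. Both solutions are smooth in $x$.

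Regard $g_s=\exp A$ as a function of $y=\varphi_s(x)$. Form $\theta$, $\Lambda$, $M$, $N$, $\bar N$ and $\sF_s=-\dd(y^b\theta_b)$ from it, and let $z_b\mathrm t^b=(\partial_sg)g^{-1}$ at fixed $y$. Eq.~\eqref{ode} says that
\be
z_b+\theta_b(X)=\beta_b,\qquad\text{that is,}\qquad z=\bar N\beta .
\ee
By \eqref{MC},
\[
(\partial_s+X)(\Lambda^l_cy^c)=\Lambda^l_a\big(\beta_d\Theta^{da}+\Theta^{ad}\beta_d\big)=0 .
\]
So $\Lambda^l_cy^c=x^l$ along the flow. The map $y(x)$ associated with $A|_{s=1}$ is therefore $\varphi_1$, and this potential is regular.

It remains to show that $\sF_1=\sF$. From $\partial_s\theta_b=\dd z_b+f_b^{de}z_d\theta_e$ we get
\[
\partial_s(y^b\theta_b)=\dd(y^bz_b)-(Nz)_c\,\dd y^c,\qquad\text{and so}\qquad \partial_s\sF_s=\dd(Nz).
\]
Let $Z=\sF_s-s\sF$, which is closed. The factorisation \eqref{fact} holds for any group-valued function of $y$, and it gives
\[
Nz=(1+\sF_s\Theta)\beta=\sa+Z\Theta\beta=\sa-\iota_XZ .
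\]
Hence $\partial_sZ=-\dd\,\iota_XZ=-\mathcal L_XZ$, that is, $\partial_s(\varphi_s^*Z)=0$. Since $Z=0$ at $s=0$, it vanishes for all $s$. Q.E.D.

\section{Proof of Proposition \ref{cauchy}}\label{appC}

We use the standard local theory \cite{Kato}, \cite[Ch.~16]{Taylor}. On a compact manifold, a quasilinear symmetric hyperbolic system with smooth coefficients and smooth data has a unique smooth local solution. This solution continues as long as its $C^1$ norm is bounded and its values stay in a compact subset of the domain of the coefficients.

The case $\lambda=0$ is linear. Otherwise, $\hat u=\lambda u$ solves the system with $\lambda=1$, so for existence and for i) we may set $\lambda=1$ and take $u$ small.

Take components in a left-invariant orthonormal frame $X_j$ of $S^3$. The $X_j$ are divergence-free. By the Legendre transformation, $(\vec E,\vec H)=\partial U/\partial u$, with $U=\frac12|u|^2+O(|u|^3)$ uniformly on $\mathcal I$. The Hessian $S=\partial^2U/\partial u^2$ is therefore close to the identity. The operator $(\vec E,\vec H)\mapsto(\curl\vec H,-\curl\vec E)$ has principal part $\Gamma^jX_j$, with constant symmetric matrices $\Gamma^j$. Eqs.~\eqref{evol} take the form
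\be\label{sym}
\partial_\tau u=\Gamma^jS\,X_ju+b,
\ee
where $S$ and $b$ are smooth functions of the point of $\mathcal I$ and of $u$, and $b=0$ at $u=0$. After multiplication by $S$ the system is symmetric hyperbolic.

Let $\mathcal N_k=\sum_{|I|\le k}\int_{S^3}X^Iu\cdot S\,X^Iu$, which is equivalent to $\|u\|_k^2$. Suppose that $\|u\|_{C^1}\le\epsilon'$, for a fixed small $\epsilon'$. The Moser inequalities give
\[
\big\|[X^I,\Gamma^jSX_j]u\big\|_{L^2}+\|X^Ib\|_{L^2}\le C_k\|u\|_k,\qquad|I|\le k .
\]
The first derivatives of $S$ along the solution are bounded, using \eqref{sym} for the time derivative. Integrating by parts with the symmetric matrices $S\Gamma^jS$, we obtain
\[
\Big|\frac{\dd\mathcal N_k}{\dd\tau}\Big|\le C_k\,\mathcal N_k .
\]
Thus $\|u(\tau)\|_k\le C_k\|u^{\rm in}\|_k$ for $|\tau|\le\pi$, as long as the $C^1$ bound holds. Since $H^3(S^3)\subset C^1(S^3)$, a small $\epsilon_2$ improves that bound to $\epsilon'/2$. By continuity, the solution exists on $\mathcal I$ and i) holds.

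For ii), restore $\lambda$. By i), $u$ is bounded in every $H^k$, uniformly in $\lambda$. It therefore solves the linear Maxwell evolution equations with a source that is $O(\lambda)$ in every $H^k$. The linear energy estimate gives $u-u_\cl=O(\lambda)$ in every $H^k$. Time derivatives are estimated from the equations, and $\vec E=\vec D+O(\lambda)$.

For iii), Eq.~\eqref{evol} gives $\partial_\tau\dv\vec B=0$, so $\dd\sF=0$. It also gives $\sR^i=0$ in the cylinder coordinates. Part ii) of Proposition~\ref{divform} is a coordinate-independent identity on $\mathcal M$, and it reduces to
\[
\partial_\tau\sR^0=\sigma w_0\,\sR^0 .
\]
The segment from $(0,n)$ to $(\tau,n)\in\mathcal M$ stays in $\mathcal M$. So $\sR^0$ vanishes along it if it vanishes at $\tau=0$.

For iv), the difference of two solutions obeys a homogeneous linear system with the principal part \eqref{sym} of one of them. Its characteristic speeds are at most $1+O(\epsilon')<2$. The flux through the lateral boundary of the cone $\vartheta+2|\tau|<\delta$ therefore has the favourable sign, and Gronwall's inequality shows that the difference vanishes in the cone. Q.E.D.

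\begin{thebibliography}{99}\small
\bibitem{DFR} S.~Doplicher, K.~Fredenhagen and J.~E.~Roberts, Commun. Math. Phys. {\bf 172} (1995) 187.
\bibitem{K21} V.~G.~Kupriyanov, \emph{Poisson gauge theory}, JHEP {\bf 09} (2021) 016.
\bibitem{KKV22} V.~G.~Kupriyanov, M.~A.~Kurkov and P.~Vitale, \emph{Poisson gauge models and Seiberg-Witten map}, JHEP {\bf 11} (2022) 062.
\bibitem{KKV} V.~G.~Kupriyanov, M.~A.~Kurkov and P.~Vitale, \emph{Lie-Poisson gauge theories and $\kappa$-Minkowski electrodynamics}, JHEP {\bf 11} (2023) 200, arXiv:2304.04857.
\bibitem{Klight} M.~A.~Kurkov, \emph{Light propagation in $\kappa$-Minkowski space-time: gauge ambiguities and invariance}, arXiv:2510.19847.
\bibitem{Kact} M.~A.~Kurkov, \emph{Action principle for $\kappa$-Minkowski noncommutative $U(1)$ gauge theory from Lie-Poisson electrodynamics}, arXiv:2509.03714.
\bibitem{BK} F.~Bascone and M.~Kurkov, \emph{Hamiltonian analysis in Lie-Poisson gauge theory}, arXiv:2401.08880.
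\bibitem{AN} O.~Abla and M.~J.~Neves, \emph{Poisson electrodynamics on $\kappa$-Minkowski space-time}, Phys. Lett. B {\bf 864} (2025) 139385.
\bibitem{SS} A.~Sharapov and D.~Shcherbatov, \emph{Poisson gauge theories in three dimensions: exact solutions and conservation laws}, arXiv:2604.11736.
\bibitem{KSS} V.~G.~Kupriyanov, A.~A.~Sharapov and R.~J.~Szabo, \emph{Symplectic groupoids and Poisson electrodynamics}, JHEP {\bf 03} (2024) 039.
\bibitem{Ksym} M.~A.~Kurkov, \emph{Symmetries and conservation laws in Lie-Poisson electrodynamics}, arXiv:2607.04522.
\bibitem{Speck} J.~Speck, \emph{The nonlinear stability of the trivial solution to the Maxwell-Born-Infeld system}, arXiv:1008.5018.
\bibitem{Pen} R.~Penrose, Proc. Roy. Soc. Lond. A {\bf 284} (1965) 159.
\bibitem{CBC} Y.~Choquet-Bruhat and D.~Christodoulou, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981) 481.
\bibitem{Chr} D.~Christodoulou, Commun. Pure Appl. Math. {\bf 39} (1986) 267.
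\bibitem{DKV} F.~Di Cosmo, V.~G.~Kupriyanov and P.~Vitale, \emph{The electromagnetic field in Poisson gauge theory: the groupoidal approach}, arXiv:2510.04858.
\bibitem{JSW} B.~Jur\v co, P.~Schupp and J.~Wess, \emph{Noncommutative gauge theory for Poisson manifolds}, Nucl. Phys. B {\bf 584} (2000) 784.
\bibitem{BY} R.~Banerjee and H.~S.~Yang, Nucl. Phys. B {\bf 708} (2005) 434.
\bibitem{AM} A.~Alekseev and E.~Meinrenken, \emph{Linearization of Poisson Lie group structures}, arXiv:1312.1223.
\bibitem{FM} A.~E.~Fischer and J.~E.~Marsden, Bull. Amer. Math. Soc. {\bf 79} (1973) 997.
\bibitem{Cor} J.~Corvino, Commun. Math. Phys. {\bf 214} (2000) 137.
\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{Kato} T.~Kato, Arch. Rational Mech. Anal. {\bf 58} (1975) 181.
\bibitem{Taylor} M.~E.~Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.
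\end{thebibliography}
\end{document}
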